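\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Op}{\mathrm{Op}}
\begin{document}

\title{Level velocities and their correlation with overlap intensities inside the resonance zones of nearly integrable quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing theory of the overlap intensity-level velocity correlation in near-integrable systems rests on a diagonal approximation and excludes the resonance zones, where the correlation is strongest. We give a theory for kicked maps that has neither limitation and holds for most kicking strengths $k$. Its basis is an inequality for close pairs of levels, valid for any dynamics. For the standard map, the level velocity variance is reduced to a Mathieu sum, uniformly as $k\to0$ and $\hbar\to0$ with $k\gtrsim\hbar^2$. Its semiclassical limit is an explicit multiple of $\sqrt k$, and general kicks give a sum of such terms over rational tori. For $\hbar^2\ll k\lesssim\hbar$, the correlation coefficient is obtained with its constant on the tori, the separatrix and both periodic orbits of the main resonance. Four different scaling laws result. They account for the known dip at the stable orbit and predict a second dip at the unstable one.
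\end{abstract}
\maketitle

\section{Introduction}

The motion of a spectrum under a change of parameter carries information about the eigenstates. The slope of a level is the expectation value of the perturbation, so states living on the same phase space structure tend to move together. Tomsovic~\cite{tom} turned this into a measure of localization by correlating the slopes, or level velocities, with the intensities of a probe state.

Cerruti, Keshavamurthy and Tomsovic~\cite{ckt} extended the measure to near-integrable systems. They combined a uniform trace formula~\cite{ugt}, the diagonal approximation~\cite{bk} and the Hannay-Ozorio de Almeida sum rule~\cite{hoa}, and found that the correlation scales as $\hbar^{(d-1)/4}$ for $d$ degrees of freedom. Their intensity formula requires the probe to stay away from resonances. Their numerical results show that the correlation is largest in the resonances, with a dip at the stable orbit. For the standard map, the coefficient of the velocity variance also had to be found numerically, as in the earlier study~\cite{lct}.

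The pendulum model of a quantum resonance is classical material~\cite{bz}. For integrable systems, the eigenfunctions at a separatrix are understood~\cite{cp}, and participation numbers of wave packets have been estimated on tori and separatrices~\cite{lerma,chuchem}. These results do not carry over automatically to a nonintegrable map, because a pendulum level can mix with any other level of nearly equal eigenangle. Varying a parameter is a known way to limit such mixing~\cite{hassell}. With it, Gomes and Hassell~\cite{gh} found eigenfunctions with positive mass on KAM tori, and Asch and Knauf~\cite{ak} obtained the velocity distribution in a periodic potential. The error in~\cite{ak} is of the order of the square root of the coupling, which is the size of the resonance zones. That contribution is the one computed here for maps.

The paper proceeds as follows. Section~II fixes the model and the sense of the limits. Section~III proves a general inequality and then treats the velocities, the intensities and their correlation in turn. Section~IV gives explicit formulas for the standard map, and Section~V discusses their range. The longer derivations are in the appendices.

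\section{Preliminaries}

Let $N$ be even and $\hbar=2\pi/N$. The momentum states $|m\rangle$, with $m$ taken modulo $N$, satisfy $\hat p|m\rangle=\hbar m|m\rangle$ for $-N/2<m\le N/2$ and $e^{i\hat x}|m\rangle=|m+1\rangle$. Consider
\begin{equation}
U=U_0e^{\Gamma},\qquad U_0=e^{-i\hat p^2/2\hbar},\qquad \Gamma=ikV(\hat x)/\hbar ,
\end{equation}
where $V$ is a real trigonometric polynomial with zero mean and $|V|\le1$. The standard map is $V=\cos x$, and this case is meant unless stated otherwise. Its eigenstates are taken with definite parity under $m\to-m$.

If $U\psi_n=e^{i\phi_n}\psi_n$, then $d\phi_n/dk=v_n/\hbar$ with $v_n=\langle\psi_n|V|\psi_n\rangle$. The velocities have zero mean. Put $p_n=|\langle\alpha|\psi_n\rangle|^2$ and
\begin{equation}
\Sigma=\sum_nv_n^2,\qquad \mathcal I_\alpha=\sum_np_n^2,\qquad \mathrm{Cov}_\alpha=\sum_np_nv_n .
\end{equation}
The velocity variance and the correlation coefficient of~\cite{ckt} are then
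\begin{equation}\label{defs}
\sigma_\phi^2=\frac{N\Sigma}{4\pi^2},\qquad
\mathcal C_\alpha=\frac{\mathrm{Cov}_\alpha}{\sqrt{(\mathcal I_\alpha-1/N)\,\Sigma}} .
\end{equation}

The natural variables of a resonance are
\begin{equation}
\epsilon=\sqrt k,\qquad P=p/\epsilon,\qquad h=\hbar/\epsilon .
\end{equation}
The pendulum is $H=P^2/2-\cos x$. We write $\overline V(e)$ for the time average of $\cos x$ at energy $e$. It is continuous, and it equals $-1$ only on the separatrix $e=1$. The operator $\hat H=-\frac12h^2\partial_x^2-\cos x$ on the circle has even and odd Mathieu eigenfunctions $u_j$, with eigenvalues $e_j$. Define
\begin{equation}
w_j=\langle u_j|\cos x|u_j\rangle,\qquad \mathcal F(h)=\sum_jw_j^2 .
\end{equation}

The probe $|\alpha\rangle$ is the normalized even part of the wave packet
\begin{equation}
\langle m|\alpha_0\rangle\propto\exp\left[-(hm-P_0)^2/2h-imx_0\right].
\end{equation}
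Its center $(x_0,P_0)$ is fixed, and we set $e_0=H(x_0,P_0)$ and $|\nabla H|^2=P_0^2+\sin^2x_0$.

All limits are taken along an arbitrary sequence $N\to\infty$, $\kappa_N\to0$, with $k\in[\kappa_N,2\kappa_N]$ and $h$ bounded. A statement holds \emph{for most} $k$ if it holds uniformly on subsets of these intervals whose relative measure tends to one. Since $\kappa_N$ may decrease arbitrarily slowly, this includes taking $N\to\infty$ first and $k\to0$ afterwards. The Hilbert-Schmidt norm is $\|\cdot\|_2$, and $C$ denotes constants independent of $N$ and $k$.

\section{Semiclassical Dynamics}

\subsection{Level velocities}

The sum rule is replaced by an inequality that makes no reference to orbits. Let
\begin{gather}
V_\tau=\frac1\tau\sum_{t=0}^{\tau-1}U^{-t}VU^t,\qquad V_\infty=\sum_nv_n|\psi_n\rangle\langle\psi_n|,\\
\Delta_\eta=\sum_{|\phi_n-\phi_m|\le\eta}\left[(v_n-v_m)^2+(1-\delta_{nm})|V_{nm}|^2\right],
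\end{gather}
with angle differences taken modulo $2\pi$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $U=U_0e^{iyV}$, where $U_0$ is any $N\times N$ unitary matrix and $V$ is Hermitian with $\|V\|\le1$. Let $\langle\cdot\rangle$ be the average over an interval of $y$ of length $Y$, and put $D=(2+9/Y)N^2$. Then for $0<\eta\le1$ and $\tau\ge1$,}
\begin{equation}\label{thm1}
\langle\Delta_\eta\rangle\le\eta D,\qquad
\left\langle\|V_\tau-V_\infty\|_2^2\right\rangle\le2\pi D/\tau .
\end{equation}

Since $\|V_\tau\|_2^2=\Sigma+\|V_\tau-V_\infty\|_2^2$, the second bound says that for $Y\ge1$ the mean square velocity $\Sigma/N$ is fixed by the quantum dynamics up to time $\tau$, with mean error $O(N/\tau)$. A large multiple of the Heisenberg time therefore suffices for any system. The proof is a two-body virial argument for the Pechukas gas of levels~\cite{pech}. A related estimate for a single isolated cluster is Lemma~3.1 of Dietlein and Elgart~\cite{de}.

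\emph{Proof.} With a star for complex conjugation, $\mathcal U=U\otimes U^*$ has the form $\mathcal U_0e^{iyW}$, where $W=V\otimes1-1\otimes V^*$. Its eigenangles are $\theta_a=\phi_n-\phi_m$, labeled by $a=(n,m)$. For a smooth periodic function $g$ of the eigenangle, let $F(y)=\Tr Wg(\mathcal U)$. Then
\begin{equation}\label{virial}
F'(y)=\sum_{a,b}|W_{ab}|^2\,\frac{g(\theta_a)-g(\theta_b)}{2\tan[(\theta_a-\theta_b)/2]},
\end{equation}
where the quotient means $g'$ at coincident angles. For $g=e^{it\theta}$ this follows by differentiating $\mathcal U^t$, summing the geometric series and symmetrizing in $a,b$. The general case follows by Fourier expansion.

Take $g(\theta)=\tilde g(\theta)-\theta$, with $\tilde g$ odd and nondecreasing, $\tilde g(\theta+2\pi)=\tilde g(\theta)+2\pi$, and $\tilde g'\ge2/\eta$ on $[-\eta,\eta]$. Choose representatives with $|\theta_a-\theta_b|\le\pi$. The term $-\theta$ contributes at least $-1$ to the quotient in Eq.~(\ref{virial}). The contribution of $\tilde g$ is nonnegative, and it is at least $1/\eta$ when both angles lie in $[-\eta,\eta]$. Hence
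\begin{equation}
\sum_{|\theta_a|,|\theta_b|\le\eta}|W_{ab}|^2\le\eta\left(F'+\|W\|_2^2\right).
\end{equation}
The left side is at least $\Delta_\eta$: the terms $a=b=(n,m)$ give $(v_n-v_m)^2$, and the terms $a=(n,m)$, $b=(m,m)$ give $|V_{nm}|^2$. Also $\|W\|_2^2\le2N^2$, and $|g|\le\pi$ gives $|F|\le\pi N\|W\|_2$. Integrating over $y$ proves the first bound.

The off-diagonal elements of $V_\tau$ are at most $|V_{nm}|\min(1,\eta_0/|\phi_n-\phi_m|)$, with $\eta_0=\pi/\tau$. The mean off-diagonal weight within distance $\eta$ is at most $\eta D$, trivially so for $\eta>1$. The second mean is therefore at most $\int_{\eta_0}^\infty2\eta_0^2\eta^{-3}\,\eta D\,d\eta=2\eta_0D$. \hfill$\square$

\medskip
In our setting $Y=\kappa_N/\hbar\ge1/CN$. Fix from now on $\eta=N^{-6}$ and $\tau=\lceil N^{5/4}\rceil$. By Markov's inequality, most $k$ satisfy
\begin{equation}\label{good}
\Delta_\eta\le N^{-2},\qquad\text{and, if }\kappa_N\ge\hbar,\quad\|V_\tau-V_\infty\|_2^2\le N^{4/5}.
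\end{equation}

Two consequences are used below. First, within any window of eigenangles of length $\eta$, the matrix of $V$ is a scalar up to $O(1/N)$ in norm. A unit vector with $\|(U-e^{i\phi})\chi\|\le N^{-10}$ lies within $O(N^{-4})$ of the span of the window centered at $\phi$. Thus
\begin{equation}\label{lock}
v_n=\langle\chi|V|\chi\rangle+O(1/N)\ \ \text{for }|\phi_n-\phi|\le\eta/2,\qquad
V_\infty\chi=\langle\chi|V|\chi\rangle\chi+O(1/N).
\end{equation}
Second, for Hermitian $B$ we have $\|V_\infty-B\|_2^2\ge0$ and $\|U^tBU^{-t}-B\|_2\le t\|[U,B]\|_2$. Together these give
\begin{equation}\label{test}
\Sigma\ge2\Tr BV-\Tr B^2-2\|B\|_2\|V_\tau-V_\infty\|_2-\tau\sqrt N\,\|[U,B]\|_2 .
\end{equation}

For a zero-mean potential $W(x)$, let $\overline W(x,P)$ be its time average under $P^2/2-W(x)$, and define
\begin{equation}
c[W]=\frac1{2\pi}\int_{-\infty}^\infty\!\!\int_0^{2\pi}\overline W^{\,2}\,dx\,dP,\qquad c_0=c[\cos x].
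\end{equation}
Let $V^{(s)}$ be the part of $V$ whose harmonics are multiples of $s$.

\medskip\noindent\textbf{Theorem 2.} \emph{(i) The function $\mathcal F$ is positive and continuous, and $h\mathcal F(h)\to c_0$ as $h\to0$. For the standard map and most $k$,}
\begin{equation}\label{var}
\Sigma=\mathcal F(h)\,[1+o(1)] .
\end{equation}
\emph{(ii) For general $V$ and $k=N^{-o(1)}$, for most $k$,}
\begin{equation}\label{farey}
h\Sigma\to\sum_{s\ge1}\varphi(s)\,c[V^{(s)}],
\end{equation}
\emph{where Euler's function $\varphi(s)$ counts the rational tori of period $s$.}

\medskip
The proof, in Appendix~A, consists of matching upper and lower bounds. It needs no information about the stochastic layers.

\subsection{Overlap intensities}

The relevant time scale is the period of the pendulum after identifying $(x,P)$ with $(-x,-P)$,
\begin{equation}
T(e)=2\int_0^{x_+}\frac{dx}{\sqrt{2(e+\cos x)}} ,
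\end{equation}
where $x_+$ is the turning point for $e<1$ and $x_+=\pi$ for $e>1$. Write $L=\ln(1/h)$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $h\to0$. (i) If $k\le N^{-\delta}$ for some $\delta>0$, then for every center and most $k$,}
\begin{equation}\label{cov}
\mathrm{Cov}_\alpha\to\overline V(e_0).
\end{equation}
\emph{(ii) If $k=O(\hbar)$ and $\overline V(e_0)\ne0$, then for most $k$,}
\begin{equation}\label{ipr}
\mathcal I_\alpha\sim
\begin{cases}
1&\text{stable orbit }(0,0),\\
\sqrt{2\pi h}\,/\,[\,T(e_0)|\nabla H|\,]&\text{torus: }e_0\ne1,\ P_0\ne0,\\
2\sqrt{2\pi h}\,/\,[\,L|\nabla H|\,]&\text{separatrix: }e_0=1,\ P_0\ne0,\\
\pi/L&\text{unstable orbit }(\pi,0).
\end{cases}
\end{equation}

Here $\sim$ means that the ratio tends to one. The proof is in Appendix~B. For an integrable pendulum the orders of magnitude in Eq.~(\ref{ipr}) are the expected ones~\cite{lerma,chuchem}. The theorem gives the constants and shows that they hold for the exact eigenstates of the nonintegrable map.

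\subsection{Correlations}

Under the conditions of Theorem~3(ii), $\mathcal I_\alpha\gg1/N$. Equations~(\ref{defs}), (\ref{var}) and (\ref{cov}) then give $\mathcal C_\alpha\sim\overline V(e_0)\sqrt{h/(c_0\mathcal I_\alpha)}$. Inserting Eq.~(\ref{ipr}) yields the main result,
\begin{equation}\label{main}
\mathcal C_\alpha\sim\frac1{\sqrt{c_0}}\times
\begin{cases}
h^{1/2}&\text{stable orbit},\\
\overline V(e_0)\,[\,T(e_0)|\nabla H|\,]^{1/2}\,(h/2\pi)^{1/4}&\text{torus},\\
-[\,L|\nabla H|/2\,]^{1/2}\,(h/2\pi)^{1/4}&\text{separatrix},\\
-(hL/\pi)^{1/2}&\text{unstable orbit}.
\end{cases}
\end{equation}

\section{Results}

All the classical quantities of the standard map are complete elliptic integrals $K(\mu)$ and $E(\mu)$, with $0<\mu<1$. For librations and rotations, respectively,
\begin{align}
e&=2\mu-1,& T&=2K,&\overline V&=2E/K-1,\\
e&=2/\mu-1,& T&=2\sqrt\mu\,K,&\overline V&=1-(2/\mu)(1-E/K).
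\end{align}
The area elements are $8K\,d\mu$ and, counting both senses of rotation, $8K\mu^{-3/2}d\mu$. Hence
\begin{equation}
c_0=\frac4\pi\int_0^1K\left\{\left(\frac{2E}K-1\right)^2+\mu^{-3/2}\left[1-\frac2\mu\left(1-\frac EK\right)\right]^2\right\}d\mu .
\end{equation}

Reference~\cite{ckt} writes $\sigma_\phi^2=4\pi^2\zeta N^2$ and evaluates $\zeta$ numerically. Theorem~2 gives
\begin{equation}
\zeta\sim\frac{1}{16\pi^4N}\,\mathcal F\!\left(\frac{2\pi}{N\sqrt k}\right),\qquad
\zeta\sim\frac{c_0\sqrt k}{32\pi^5}\quad\text{if }kN^2\to\infty .
\end{equation}
The semiclassical variance is thus not analytic at the integrable point. When $kN^2$ is of order one, the resonance holds only a few states, and the variance is proportional to $N$ rather than $N^2$.

A map corresponds to $d=2$, so the second line of Eq.~(\ref{main}) has the exponent found in~\cite{ckt}. It now holds inside the resonance, with $\hbar$ replaced by $\hbar/\sqrt k$ and with an explicit amplitude. The only torus excluded is the libration with $2E=K$, where the covariance changes sign.

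The other three lines are different laws. At the stable orbit the covariance is maximal, yet the correlation is smaller than on the surrounding tori by a factor of order $h^{1/4}$. This is the dip seen in~\cite{ckt}. On the separatrix the correlation is negative and enhanced by $L^{1/2}$, which makes it asymptotically the strongest of the four. At the unstable orbit it falls below the separatrix value, again by a factor of order $h^{1/4}$. Neither dip appears in the covariance.

\section{Discussion}

The velocity variance of a weakly kicked map comes entirely from its resonances and has been obtained without a diagonal approximation. For the standard map, Theorem~2 covers the whole range from $k$ of order $\hbar^2$ to small $k$ independent of $\hbar$. In the last case the stochastic layers contain many states.

The correlation formula has a narrower range, $\hbar^2\ll k\lesssim\hbar$. The values $N=500$ and $k=0.01$ used in~\cite{ckt} give $h\approx0.13$ and $k/\hbar\approx0.8$, which are of this kind, although no error bound at a given $N$ is claimed. For $k\gg\hbar$ the pendulum spectrum wraps many times around the unit circle. We have not excluded mixing of levels with equal velocities there, so Eq.~(\ref{ipr}) is not established in that regime.

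The strongly mixed regime also remains open. Theorem~1 and Eq.~(\ref{test}) apply to it unchanged, but evaluating them requires knowing which classical quantities survive to the Heisenberg time.

\appendix

\section{Level Velocities}

Take any sequence of $k$ obeying Eq.~(\ref{good}). Passing to a subsequence, we may assume that $h\to0$ or $h\to h_0>0$. We may also assume that $k\le N^{-\delta}$ for some $\delta>0$, or else $k=N^{-o(1)}$.

For $b=\sum_jb_j(P)e^{ijx}$, of period $2\pi/\epsilon$ in $P$, define the Weyl operator by $\Op(b)|m\rangle=\sum_jb_j(hm+hj/2)|m+j\rangle$. Comparing matrix elements gives
\begin{equation}\label{weyl}
U_0^\dagger\Op(b)U_0=\Op\big(b(x+\epsilon P,P)\big),\qquad
\frac ih[V,\Op(b)]=\Op(\sin x\,D_hb),
\end{equation}
where $D_hb=[b(x,P+h/2)-b(x,P-h/2)]/h$. The generator of the pendulum flow is $\mathcal D=P\partial_x-\sin x\,\partial_P$.

\subsection{Upper bound}

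We use a variational form of the time-average bound of Mazur~\cite{mazur}. For any $G$, the operator $\mathcal L(G)=U_0^\dagger GU_0-e^\Gamma Ge^{-\Gamma}$ has zero diagonal in the basis $e^\Gamma\psi_n$. In that basis $V$ has diagonal $v_n$. Therefore $\Sigma\le\|V-\mathcal L(G)\|_2^2$.

Let $\xi$ be smooth and even, zero on $[-1,1]$ and one outside $[-2,2]$. Fix $R\ge1$ and take $G=\Op(g)/\epsilon$, with
\begin{equation}\label{gfar}
g=\epsilon\,\xi(P/R)\,\mathrm{Re}\frac{e^{ix}}{e^{i\epsilon P}-1}+g_1(x,P),\qquad|P|\le\pi/\epsilon .
\end{equation}
Here $g_1$ is a trigonometric polynomial in $x$, smooth and compactly supported in $P$. Expand the conjugation by $e^\Gamma$ to first order, bounding the remainder by the double commutator. Up to $O(\epsilon h^{-1/2})$ in Hilbert-Schmidt norm, $V-\mathcal L(G)$ is then the Weyl operator of
\begin{equation}
r=\cos x-\frac{g(x+\epsilon P,P)-g(x,P)}\epsilon+\sin x\,D_hg .
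\end{equation}
The first term of $g$ cancels $\cos x$ for $|P|\ge2R$, so $|r|\le C/(1+P^2)$. As $\epsilon\to0$, $g$ tends to $g_0+g_1$, where $g_0=\xi(P/R)\sin x/P$.

If $h\to0$, Parseval's identity and dominated convergence give
\begin{equation}
\limsup h\Sigma\le\frac1{2\pi}\iint\left[\cos x-\mathcal D(g_0+g_1)\right]^2dx\,dP .
\end{equation}
The function $\cos x-\mathcal Dg_0$ is square integrable, and its time average is $\overline V$ because $g_0$ is bounded. By the mean ergodic theorem, it differs from $\overline V$ by an element of the closure of the range of $\mathcal D$. Smooth compactly supported functions are dense and invariant under the flow, so they form a core for $\mathcal D$. They can in turn be approximated by functions $g_1$. The infimum over $g_1$ is therefore $c_0$.

If $h\to h_0$, the bound becomes $\|V-\frac ih[\hat H,\Op(g_0+g_1)]\|_2^2$ at $h_0$. For $g_1=0$, this Hilbert-Schmidt operator conserves parity and has diagonal elements $w_j$. The eigenvalues $e_j$ are simple within each parity, so any finite set of off-diagonal elements is removed by the commutator of $\hat H$ with a finite matrix in the Mathieu basis. The $u_j$ are smooth, so that matrix can be approximated by a finite matrix in the momentum basis, which is of the form $\Op(g_1)$. The infimum is $\mathcal F(h_0)$.

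The same expressions bound $\mathcal F(h)$ itself. Thus $\mathcal F$ is finite and upper semicontinuous, and $\limsup_{h\to0}h\mathcal F\le c_0$. As a sum of nonnegative continuous terms it is also lower semicontinuous. It is positive because the ground state has negative energy and hence positive $w_j$.

\subsection{Lower bound for $k\le N^{-\delta}$}

Put $\nu=\min(\delta/4,1/8)$ and $\rho=\epsilon N^\nu$, so that $\rho\le N^{-\delta/4}$. Replace $\hat p^2/2$ by $Q=\rho^2q(\hat p/\rho)$. Here $q(t)$ is smooth, even, nondecreasing in $|t|$, equal to $t^2/2$ for $|t|\le1$ and constant for $|t|\ge2$.

Let $\mathcal S$ be the class of finite sums $\sum_ja_j(\hat p/\rho)e^{ij\hat x}$ with a bounded range of $j$, where the $a_j$ and all their derivatives are bounded uniformly in $N$. Then $[\mathcal S,\mathcal S]\subset(\hbar/\rho)\mathcal S$. A nonzero nested commutator of $n\ge2$ factors, each equal to $\Gamma$ or $-iQ/\hbar$, therefore lies in $(k/\hbar)\rho^{n-1}\mathcal S$. Truncating the Baker-Campbell-Hausdorff series after $M$ factors gives
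\begin{equation}\label{bch}
e^{\Gamma/2}e^{-iQ/\hbar}e^{\Gamma/2}=e^{-iZ/\hbar}+O(k\rho^M/\hbar),\qquad Z=Q-kV+k\rho^2Z_1,
\end{equation}
with $Z_1\in\mathcal S$ Hermitian and parity conserving.

The remainder is estimated as for product formulas~\cite{trotter}. Scale both generators by $t\in[0,1]$ and Taylor expand the logarithmic $t$-derivatives of the two sides. Terms with at most $M$ factors agree. The rest are integrals of unitary conjugates of longer commutators, and Duhamel's formula gives Eq.~(\ref{bch}). We fix $M$ so that the error is $O(N^{-11})$.

Let $Z\chi_j=E_j\chi_j$, with $\chi_j$ of definite parity and $E_j/k\le\Lambda$ for a fixed $\Lambda$. For $|p|\ge\rho/4$, the eigenvalue equation bounds each momentum component by $CN^{-2\nu}$ times the largest component within a bounded number of sites. Iterating shows that $\chi_j$ is $O(N^{-\infty})$ on $|p|\ge\rho/2$. The Bessel function matrix elements of $e^{\Gamma/2}$ are $O(N^{-\infty})$ for momentum transfers above $\rho/2$. The replacement of $\hat p^2/2$ by $Q$ is thus immaterial on $\chi_j$, and
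\begin{equation}
\|(U_s-e^{-iE_j/\hbar})\chi_j\|\le N^{-10},\qquad U_s=e^{\Gamma/2}Ue^{-\Gamma/2}.
\end{equation}
The conjugation commutes with $V$, so Eq.~(\ref{lock}) applies to $U_s$. From now on $V_\infty$ refers to $U_s$ whenever it acts on the $\chi_j$.

The Mathieu functions of bounded energy are localized in the same way, and $Z/k=\hat H+O(\rho^2)$ on that range of momenta. By the min-max principle within each parity,
\begin{equation}\label{compare}
E_j/k=e_j+O(\rho^2),\qquad\|(\hat H-e_j)\chi_j\|=O(\rho^2).
\end{equation}
Equation~(\ref{lock}) gives
\begin{equation}\label{lower}
\Sigma\ge\sum_j\langle\chi_j|V_\infty|\chi_j\rangle^2=\sum_j\left[\langle\chi_j|V|\chi_j\rangle+O(1/N)\right]^2 .
\end{equation}
If $h\to h_0$, each $\chi_j$ tends to $u_j$, and letting $\Lambda\to\infty$ gives $\liminf\Sigma\ge\mathcal F(h_0)$.

If $h\to0$, take a test symbol $b$ of the same type as $g_1$. We have $\langle\chi_j|[Z,\Op(b)]|\chi_j\rangle=0$ and $[Z_1,\Op(b)]=O(h)$, so $\langle\chi_j|\Op(\mathcal Db)|\chi_j\rangle\to0$. Together with Eq.~(\ref{compare}), this shows that every semiclassical measure~\cite{zworski} of the $\chi_j$ is an invariant probability measure on one pendulum energy level. All such measures give $\cos x$ the same mean. On the separatrix the only one is the point mass at the unstable orbit. Hence, uniformly for $e_j\le\Lambda$,
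\begin{equation}\label{vbar}
\langle\chi_j|V|\chi_j\rangle=\overline V(e_j)+o(1),
\end{equation}
and likewise $w_j=\overline V(e_j)+o(1)$. Weyl's law for $\hat H$, followed by $\Lambda\to\infty$, gives $\liminf h\Sigma\ge c_0$ and $\liminf h\mathcal F\ge c_0$.

\subsection{Lower bound for $k=N^{-o(1)}$}

Here every power of $1/\epsilon$ is $N^{o(1)}$, and $h=N^{-1+o(1)}$. We construct $B$ in Eq.~(\ref{test}) from regions enclosed by KAM curves, an idea that goes back to Shnirelman~\cite{shn}.

We use Moser's small twist theorem~\cite{sm} in the following form. Let $(\theta,I)\mapsto(\theta+\epsilon\omega(I),I)+O(\epsilon^2)$ be an exact area-preserving map, real analytic and satisfying this estimate on a fixed complex neighborhood of an annulus, with $\omega'\neq0$. For small $\epsilon$, any prescribed subannulus contains an invariant curve. The curve has an analytic parametrization, uniformly close to that of a circle, in which the map is a rotation by an angle $\vartheta$. This angle satisfies $|e^{ij\vartheta}-1|\ge\gamma\epsilon|j|^{-\beta}$ for $j\ne0$, with $\gamma,\beta>0$ independent of $\epsilon$.

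In the variables $(x,P)$, the classical map $f$ is the time-$\epsilon$ pendulum flow up to $O(\epsilon^2)$. The pendulum frequency is analytic and nonconstant on each family of closed orbits. Invariant curves therefore exist close to a dense set of these orbits.

Near one such curve, choose area-preserving coordinates with $f(\theta,0)=(\theta+\vartheta,0)$. Area preservation gives $I\circ f=I+O(I^2)$. Suppose that $a=I+O(I^2)$ satisfies $a\circ f-a=d(\theta)I^j+O(I^{j+1})$. The strips $0<a<t$ and $0<a\circ f<t$ have equal areas for all small $t$, so $d$ has zero mean. We can then solve $u(\theta+\vartheta)-u(\theta)=-d(\theta)$ and add $uI^j$ to $a$. After finitely many steps $a\circ f-a=O(a^{10})$, with all constants and derivatives bounded by $N^{o(1)}$.

Fix a finite linear combination of indicator functions of annuli between such curves. Smooth each jump by a fixed profile in the variable $a/h^{1/6}$, and call the result $b$. Then
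\begin{equation}
|b\circ f-b|\le N^{o(1)}h^{3/2},\qquad h^2|\partial^3b|\le N^{o(1)}h^{3/2}.
\end{equation}
For symbols varying on this scale, Parseval's identity gives $\|\Op(b)\|_2\le\sqrt{2N}\sup|b|+O(N^{-\infty})$. In Eq.~(\ref{weyl}) free motion is exact, and $D_hb-\partial_Pb=O(h^2\partial_P^3b)$. Integrating over the kick, we find for $B=\Op(b)$ that
\begin{equation}
\|[U,B]\|_2\le N^{1/2+o(1)}h^{3/2}=N^{-1+o(1)} .
\end{equation}
By Eq.~(\ref{good}), the two error terms in Eq.~(\ref{test}) are at most $N^{9/10+o(1)}=o(1/h)$. The traces are Riemann sums, so
\begin{equation}
h\Sigma\ge\frac1{2\pi}\iint(2b\cos x-b^2)\,dx\,dP-o(1).
\end{equation}
The annuli and their coefficients can be chosen to bring $b$ arbitrarily close to $\overline V$ in $L^2$, with $b$ nearly constant on pendulum orbits. Since $\cos x$ averages to $\overline V$ on each orbit, the right side approaches $c_0$. This proves Theorem~2(i).

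\subsection{General kicks}

Let $V=\sum_jV_je^{ijx}$ and $k=N^{-o(1)}$. The second identity in Eq.~(\ref{weyl}) now has the symbol $-V'\partial_Pb+O(h^2\partial_P^3b)$. Near each $p_*=2\pi l/s$ with $l$ prime to $s$, use $P=(p-p_*)/\epsilon$. Only finitely many $s$ have $V^{(s)}\neq0$.

For the upper bound, give $G$ the symbol $\sum_jV_je^{ijx}/(e^{ijp}-1)$, with each term cut off within distance $O(\epsilon)$ of its poles. At each $p_*$, add a term $g_1/\epsilon$ of period $2\pi/s$ in $x$. The residual is bounded by $C/(1+P^2)$, with $P$ measured from the nearest resonance. Near $p_*$ it tends to $V^{(s)}-P\partial_xg-V'\partial_Pg$, where $g$ has period $2\pi/s$.

The part $-(V-V^{(s)})'\partial_Pg$ contains no harmonic divisible by $s$. On any bounded range of $P$ it is cancelled by adding a bounded term to $G$, because $e^{ijp_*}\neq1$ for those harmonics. The kick changes that term only by $O(\epsilon)$. What remains is the residual for the pendulum $P^2/2-V^{(s)}$, whose infimum is $c[V^{(s)}]$ as before.

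For the lower bound, $f^s$ near $p_*$ is the time-$s\epsilon$ flow of this pendulum up to $O(\epsilon^2)$. Each family of closed orbits ends at a level where the period diverges, so the frequency is again nonconstant. Construct $b$ for $f^s$, close to $\overline{V^{(s)}}$, and replace it by $s^{-1}\sum_{t=0}^{s-1}b\circ f^t$. The result is almost invariant under $f$. It is still close to $\overline{V^{(s)}}$, since $f$ is within $O(\epsilon)$ of translation by $p_*$, which preserves that function. Only $V^{(s)}$ contributes to the limit of $\iint bV$. Adding the disjoint contributions of all $p_*$ proves Eq.~(\ref{farey}).

\section{Overlap Intensities}

\subsection{Covariance}

In the frame of $U_s$ the probe is $\alpha'=e^{\Gamma/2}\alpha$. The half kick shifts $P$ by $O(\epsilon)$, so $\|(Z/k-e_0)\alpha'\|\to0$. Up to $o(1)$ in norm, $\alpha'$ is therefore a superposition of at most $N$ states $\chi_j$ with $e_j=e_0+o(1)$. Equations~(\ref{lock}) and (\ref{vbar}) give $\mathrm{Cov}_\alpha=\langle\alpha'|V_\infty|\alpha'\rangle\to\overline V(e_0)$, which is Theorem~3(i).

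\subsection{Pendulum intensities}

We first prove Eq.~(\ref{ipr}) for the intensities $\pi_j=|\langle u_j|\alpha\rangle|^2$. Call an even level \emph{bright} if $|e_j-e_0|\le h^{1/4}$. Since $\|(\hat H-e_0)\alpha\|=O(h^{1/2})$, the other levels carry total weight $O(h^{1/2})$, and their contribution to $\sum\pi_j^2$ is negligible.

At the stable orbit, the harmonic approximation shows that the ground state has weight tending to one and is separated by a gap of order $h$. In that case we call only the ground state bright.

Put $P_e(x)=\sqrt{2(e+\cos x)}$. In an allowed region, the Liouville-Green theorem~\cite{olver} gives, for a real solution of $\hat Hu=eu$,
\begin{equation}\label{wkb}
u=AP_e^{-1/2}[\cos\Phi+O(\varepsilon_h)],\qquad
hu'=-AP_e^{1/2}[\sin\Phi+O(\varepsilon_h)],\qquad\Phi'=P_e/h .
\end{equation}
The error $\varepsilon_h$ is controlled by $h\int|P_e^{-1/2}(P_e^{-1/2})''|\,dx+h|P_e'|/P_e^2$. At a regular energy, the invariant measure on the torus fixes the normalization, $A^2\sim2/T(e_0)$. The Bohr-Sommerfeld rule gives gaps of order $h$ between even levels.

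Near the separatrix, set $z=\pi-x$ and $\ell^2=\max(h,|e-1|)$. Let $z_1$ be a large fixed multiple of $\ell$. For $z_1\le z\le\pi$, Eq.~(\ref{wkb}) holds with $\varepsilon_h=h/z^2$. It follows that $\int_{z_1}^\pi u^2dz=\frac12A^2[\ln(1/\ell)+O(1)]$.

To control the remaining interval, suppose that $u'=0$ at $z=0$, with primes now denoting $d/dz$. Let $\mathcal E=\frac12h^2u'^2+(e-\cos z)u^2$. The differential equation gives
\begin{equation}
\left(z\mathcal E+\tfrac12h^2uu'\right)'=h^2u'^2+z\sin z\,u^2 .
\end{equation}
Evaluating the boundary term by Eq.~(\ref{wkb}), we get $\int_0^{z_1}(h^2u'^2+z^2u^2)\le C\ell^2A^2$. Two integrations by parts give
\begin{align}
(1-e)\int_0^{z_1}u^2&=\tfrac12h^2uu'\big|_{z_1}+\int_0^{z_1}\left[(1-\cos z)u^2-\tfrac12h^2u'^2\right],\\
h\int_0^{z_1}u^2&\le hz_1u(z_1)^2+\int_0^{z_1}(z^2u^2+h^2u'^2).
\end{align}
Both right sides are $O(\ell^2A^2)$, so $\int_0^{z_1}u^2\le CA^2$. A normalized even eigenfunction therefore has
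\begin{equation}\label{amp}
A^2=\frac2{\ln(1/\ell^2)+O(1)} .
\end{equation}

The same estimate bounds the gaps. By the Wronskian identity, the angle of $(u,hu')$ at $x=0$ varies monotonically with $e$, at the rate $(2/h)\int_0^\pi u^2/(u^2+h^2u'^2)|_{x=0}\le CL/h$. It changes by $\pi$ between consecutive even eigenvalues. In all four cases, then, each bright level is at distance at least $h/CL$ from the other even levels.

For $P_0\neq0$, expand $\Phi$ to second order at $x_0$ and perform the Gaussian integral. Only one of the two traveling waves contributes. With $t_j=(e_j-e_0)/(\sqrt h\,|\nabla H|)$, the result is
\begin{equation}
\pi_j=A_j^2\,\frac{\sqrt{\pi h}}{|\nabla H|}\left[e^{-t_j^2}+o(1)\right],
\end{equation}
uniformly over the bright levels. Linearizing $H$ at the center shows that the distribution of $t_j$ with weights $\pi_j$ tends to $\pi^{-1/2}e^{-t^2}dt$. The sum $\sum\pi_j^2$ is the mean of $\pi_j$ in this distribution, and $\pi^{-1/2}\int e^{-2t^2}dt=2^{-1/2}$. This gives the second line of Eq.~(\ref{ipr}).

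On the separatrix, Eq.~(\ref{amp}) gives $A_j^2\sim4/L$ when $|t_j|$ is bounded away from zero and infinity. It also gives $A_j^2\le C/L$ for all bright levels, so the remaining values of $t_j$ contribute arbitrarily little. This gives the third line.

At the unstable orbit put $z=\sqrt hX$. Then $(\hat H-1)/h$ tends, in the strong resolvent sense, to $\mathcal H=-\frac12(\partial_X^2+X^2)$, and $\alpha$ tends to $\alpha_*=\pi^{-1/4}e^{-X^2/2}$. Let $y_a$ be the even solution of $\mathcal Hy=ay$ with asymptotic amplitude $(\pi|X|)^{-1/2}$, which is the normalization to $\delta(a-a')$. The distribution of $a_j=(e_j-1)/h$ tends to the density $S(a)=|\langle y_a|\alpha_*\rangle|^2$.

If $a_j\to a$, the bounds above and the differential equation show that $h^{1/4}u_j/A_j\to\pm\sqrt\pi\,y_a$ locally uniformly. They also give $\int_{|X|\le X_0}u_j^2dz\le CA_j^2\ln(2+X_0)$ for every bright level. This justifies passing to the limit in the overlap, and it shows that $\pi_j\le C/L$ for all bright levels. By Eq.~(\ref{amp}), $\pi_j=[2\pi S(a_j)+o(1)]/L$ for bounded $a_j$. The Fourier transform of $S$ is $\langle\alpha_*|e^{-it\mathcal H}|\alpha_*\rangle=(\cosh t)^{-1/2}$, familiar from the theory of scars~\cite{heller}. Plancherel's theorem gives the fourth line,
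\begin{equation}
\sum_j\pi_j^2\sim\frac{2\pi}L\int S^2da=\frac1L\int\frac{dt}{\cosh t}=\frac\pi L .
\end{equation}

\subsection{Return to the map}

Let $k=O(\hbar)$, so that $\epsilon\le Ch$ and $\epsilon\le CN^{-1/2}$. With $\nu=1/8$ we have $\rho^2\le Ch^{3/2}$. Equation~(\ref{compare}) and the gap bound give $\|\chi_j-u_j\|=O(h^{1/2}L)$ for bright levels. It remains to show that each bright $\chi_j$ is close to a single eigenstate of $U_s$.

Take $g_1=0$ in Eq.~(\ref{gfar}). In operator norm, $V-\mathcal L(G)=\Op\big([1-\xi(P/R)]\cos x\big)+O(R^{-2})$, and $\|G\|=O(N)$. Conjugation by $e^{\Gamma/2}$ changes the displayed Weyl operator by $O(\epsilon)$. Any unit vector $\psi$ with $\|(U_s-e^{i\phi})\psi\|\le\eta$ therefore obeys
\begin{equation}
|\langle\psi|V|\psi\rangle|\le CR^{-2}+C\|1_{|P|\le3R}\,\psi\|+o(1).
\end{equation}
Suppose also that $\psi$ is orthogonal, up to $o(1)$, to the span of the $\chi_l$ with $E_l/k\le\Lambda$. Since $\|(Z/k)1_{|P|\le3R}\|\le CR^2$, the middle term is at most $CR^2/\Lambda+o(1)$. Fix $R$ and then $\Lambda$ so large that every such vector has
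\begin{equation}\label{far}
|\langle\psi|V|\psi\rangle|<\tfrac12|\overline V(e_0)| .
\end{equation}

Next suppose that another even $\chi_l$, with $E_l/k\le\Lambda$, has its eigenangle within $\eta/4$ of that of a bright $\chi_j$. Then $E_l-E_j=2\pi\hbar n+O(\hbar\eta)$ for an integer $n$, and the gap bound forces $n\ne0$. Equations~(\ref{lock}) and (\ref{vbar}) give
\begin{equation}\label{alias}
e_l=e_0+2\pi n\hbar/k+o(1),\qquad\overline V(e_l)=\overline V(e_0)+o(1).
\end{equation}
The function $\overline V$ is analytic and nonconstant on each side of the separatrix, and it equals $-1$ only there. It therefore takes the value $\overline V(e_0)$ at only finitely many energies below $\Lambda+1$. Since $\hbar/k\ge1/C$, only finitely many $n$ can occur. Equation~(\ref{alias}) thus confines $\hbar/k$ to within $o(1)$ of a fixed finite set. These values of $k$ have vanishing relative measure, and we discard them.

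Let $\mathcal W$ be the span of the even eigenstates of $U_s$ with eigenangle within $\eta/8$ of $-E_j/\hbar$. It contains $\chi_j$ up to $O(N^{-4})$, while every other $\chi_l$ with $E_l/k\le\Lambda$ has projection $O(N^{-4})$ on it. If $\dim\mathcal W\ge2$, it contains a unit vector $\psi$ orthogonal to $\chi_j$, and this vector satisfies Eq.~(\ref{far}). But $V$ is nearly scalar on $\mathcal W$, so Eqs.~(\ref{lock}) and (\ref{vbar}) give $\langle\psi|V|\psi\rangle=\overline V(e_0)+o(1)$, a contradiction. Hence each bright $\chi_j$ is an eigenstate up to $O(N^{-4})$.

Finally, $k=O(\hbar)$ implies that $\alpha'$ differs from $\alpha$ by a phase and an error $O(h^{1/2})$. At the stable orbit, $\mathcal I_\alpha\to1$ follows at once. In the other cases there are $O(h^{-3/4}L)$ bright levels, and replacing $\chi_j$ by $u_j$ changes their list of amplitudes by $O(h^{5/16}L^2)$ in $\ell^4$ norm. The remaining amplitudes have $\ell^2$ norm $O(h^{1/4})$ in both problems. Therefore
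\begin{equation}
\mathcal I_\alpha^{1/4}=\Big(\sum_j\pi_j^2\Big)^{1/4}+O(h^{1/4}).
\end{equation}
The main term is at least $h^{1/8}/(CL^{1/4})$, which completes the proof of Theorem~3.

\end{document}
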